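# Convergence rates as p → ∞ for the dead-core problem and for p-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc, da Silva and Rossi proved that solutions of $\Delta_pu=\lambda(x)\chi_{\{u>0\}}$ converge, as $p\to\infty$, to the solution of a free boundary problem with a gradient constraint. We prove convergence rates on arbitrary bounded open sets. For Lipschitz boundary data, the uniform error is $O(p^{-1/2})$ in every dimension and $O(p^{-1}\sqrt{\log p})$ in the plane. For nonnegative data in the plane, the error is $O(p^{-1})$ in every $L^q$ with $q<\infty$, which is optimal. The uniform estimates include $p$-harmonic functions, for which the best known general rate was $O(p^{-1/4})$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be any bounded open set, and let $\lambda$ be measurable with $\Lambda^{-1}\le\lambda\le\Lambda$. Let $g:\partial\Omega\to[-G,G]$ be $L$-Lipschitz. We extend $g$ to $\mathbb R^N$ with the same Lipschitz constant, infimum and supremum. For $p\ge2N$, let $u_p$ be the unique minimizer of
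$$\int_\Omega \Big(\frac1p|Dv|^p+\lambda v_+\Big)\,dx\qquad\text{over } v\in g+W^{1,p}_0(\Omega).$$
By convexity, $u_p$ is characterized in this class by
$$\lambda\chi_{\{u_p>0\}}\le\Delta_pu_p\le\lambda\chi_{\{u_p\ge0\}}.\tag{1.1}$$
In particular, any weak solution of $\Delta_pu=\lambda\chi_{\{u>0\}}$ with data $g$ equals $u_p$.

Write $\Delta_\infty u=D^2u\,Du\cdot Du$. The limit problem is
$$\max\{-\Delta_\infty u,\ \chi_{\{u>0\}}-|Du|\}=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.\tag{1.2}$$
A viscosity solution is a function $u\in C(\overline\Omega)$, equal to $g$ on $\partial\Omega$, such that for $\varphi\in C^2$ and $x\in\Omega$:

- if $\varphi$ touches $u$ from above at $x$, then $\Delta_\infty\varphi(x)\ge0$ and $|D\varphi(x)|\ge\chi_{\{u>0\}}(x)$;
- if $\varphi$ touches $u$ from below at $x$, then $\Delta_\infty\varphi(x)\le0$ or $|D\varphi(x)|\le\chi_{\{u\ge0\}}(x)$.

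We denote by $h_p$ and $h_\infty$ the $p$-harmonic and $\infty$-harmonic functions with data $g$. If $g\le0$, then $u_p=h_p$.

### Previous results

The main theorem of Blanc, da Silva and Rossi [1, Theorem 1.2] states that, on regular domains, $u_p$ converges uniformly along subsequences to a solution of (1.2). Their Theorem 1.3 gives uniqueness. Da Silva, Rossi and Salort [5] treat power absorption terms. These convergence results rest on compactness and give no rate.

To my knowledge, the best quantitative results are the following.

- Bungert [3] proved $\|h_p-h_\infty\|_\infty=O(p^{-1/4})$, and $O(p^{-1/2})$ if $\operatorname{ess\,inf}|Dh_\infty|>0$. Under a uniform $C^{0,\alpha}$ bound, his general rate is $p^{-\alpha/(2\alpha+2)}$. He showed that the rate cannot be better than $1/p$. He also suggested that $1/p$ might be the true rate, at least for nonvanishing gradient.
- Bozorgnia, Bayrami-Aminlouee and Mamayusupov [2] proved the rate $1/p$ for $-\Delta_pu=1$ with zero boundary values. Their proof uses the fact that the limit is the distance function.

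### New results

Throughout, $C$ depends only on $N,\Lambda,G$ and $\operatorname{diam}\Omega$. It does not depend on $L$.

**Theorem A.** *Problem (1.2) has a unique viscosity solution $u_\infty$, and for all $p\ge2N$,*
$$\|u_p-u_\infty\|_{L^\infty(\Omega)}\le \frac{C(1+L)}{\sqrt p}.$$

**Theorem B.** *Let $N=2$ and $p\ge4$. Then*
$$\|u_p-u_\infty\|_{L^\infty(\Omega)}\le\frac{C\sqrt{\log(p+L)}}{p}.\tag{1.3}$$
*If $g\ge0$, then for every $1\le q<\infty$,*
$$\|u_p-u_\infty\|_{L^q(\Omega)}\le\frac{C\sqrt q\,(1+L)^{2/q}}{p}.\tag{1.4}$$

**Theorem C.** *The bound of Theorem A, and (1.3) when $N=2$, also hold for $h_p-h_\infty$. If $N=2$ and $\operatorname{ess\,inf}|Dh_\infty|>0$, then $\|h_p-h_\infty\|_{L^q}=O(1/p)$ for every $q<\infty$.*

Thus, with no assumption on the gradient, the exponent $1/4$ of [3] improves to $1/2$ in all dimensions, and to $1$ in the plane up to a factor $\sqrt{\log p}$. Section 6 treats Hölder data and the positivity sets.

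**Sharpness.** Take $\Omega=B_1$, $g=1$ and $\lambda=N$. Then
$$u_p=\frac1p+\frac{p-1}p|x|^{p/(p-1)},\qquad u_\infty=|x|,\qquad p(u_p-u_\infty)\to1-|x|+|x|\log|x|.\tag{1.5}$$
So the order in (1.4) is optimal, and (1.3) is optimal up to $\sqrt{\log p}$. I do not know whether that factor can be removed, or whether the exponent $1/2$ is optimal for $N\ge3$.

**Methods.** Theorem A uses a sup-convolution over balls of variable radius, a device due to Caffarelli [4]. A convex radius of size $\sqrt{N/p}$ turns subsolutions of the limit equation into subsolutions of the $p$-equation. For Theorem B we differentiate the equation in $p$. With a suitable weight, the drift of the linearized operator has divergence bounded below. This uses planar identities that also underlie the regularity estimates of Koch, Zhang and Zhou [9].

## 2. Preliminaries

Replace $u$ by $u(x_0+Rx)/R$, where $x_0\in\Omega$ and $R=1+\operatorname{diam}\Omega$. This multiplies $\lambda$ by $R$ and preserves $L$. We may therefore assume $\overline\Omega\subset B_1$ in Sections 2–5. Truncation shows that $|u_p|\le G$ and $|h_p|\le G$.

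For $p\ge2N$, Morrey's inequality holds with a constant independent of $p$:
$$\|\varphi\|_\infty+[\varphi]_{C^{0,1-N/p}}\le C_N\|D\varphi\|_p,\qquad\varphi\in W^{1,p}_0(B_1).$$
We extend solutions by their boundary datum outside their domain. They are then continuous on $\mathbb R^N$.

**Lemma 2.1.** *Let $U\subset B_1$ be open. Suppose $y\in g+W^{1,p}_0(U)$ solves $\operatorname{div}(m^{p-2}Dy)=f$, where $|f|\le\Lambda$ and $|Dy|\le m\le\max\{|Dy|,1\}$. Then $\|Dy\|_{L^p(U)}\le C(1+L)$, and*
$$|y(x)-y(x')|\le C(1+L)|x-x'|^{1-N/p}\qquad\text{for }|x-x'|\le2.$$

*Proof.* Put $X=\|Dy\|_{L^p(U)}$. Testing with $y-g$ and using the inequalities of Hölder and Morrey gives
$$X^p\le CL(X^{p-1}+1)+C(X+L).$$
If $X\ge1+L$, the right side is at most $C(1+L)X^{p-1}$. This bounds $X$. Now apply Morrey's inequality to $y-g$. ∎

**Lemma 2.2 (comparison).** *Let $U$ be bounded and open, and let $v,w\in C(\overline U)\cap W^{1,p}_{\rm loc}(U)$ with $v\le w$ on $\partial U$. If $\Delta_pv\ge\Delta_pw$ in distributions on $\{v>w\}$, then $v\le w$.*

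*Proof.* Test with $(v-w-\epsilon)_+$ and use the strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$. ∎

We also use a standard fact (cf. [7]). A semiconvex function $v$ is twice differentiable a.e., and its distributional $p$-Laplacian is at least its pointwise one. Indeed, the $p$-Laplacians of its mollifications are locally uniformly bounded below and converge a.e., so Fatou's lemma applies.

## 3. Proof of Theorem A

Assume $r:=\sqrt{N/p}\le1/4$, and put
$$\varrho(x)=r\Big(2+\frac{|x|^2}2\Big),\qquad d(x,y)=|x-y|-\varrho(x),\qquad \phi=\frac p2\,d_+^2 .$$
For $u\in C(\overline\Omega)$, define
$$u^\sharp(x)=\max_{y\in\overline\Omega}\{u(y)-\phi(x,y)\},\qquad x\in B_1.$$
Then $u^\sharp\ge u$ on $\overline\Omega$. The function $\phi$ is $C^{1,1}$, and
$$D_x^2\phi\le p\big((1+r)^2+1\big)I\le3pI.$$
Hence $u^\sharp$ is semiconvex, with $D^2u^\sharp\ge-3pI$.

**Lemma 3.1.** *Suppose $v=u^\sharp$ is twice differentiable at $x$ and the maximum is attained at $y\in\Omega$. Put $\eta=D_y\phi(x,y)$ and $s=|\eta|$. Let $\mathcal T$ be the set of $C^2$ functions that touch $u$ from above at $y$ with gradient $\eta$. Then $\mathcal T\neq\emptyset$ and*
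$$(1-r)s\le|Dv(x)|\le(1+r)s.$$
*If $\Delta_\infty\varphi(y)\ge0$ for all $\varphi\in\mathcal T$, then $\Delta_pv(x)\ge|Dv(x)|^{p-1}$.*

*Proof.* The function $u-\phi(x,\cdot)$ has a maximum at $y$, and $\phi$ is $C^{1,1}$. So $\mathcal T$ contains a paraboloid. The function $v+\phi(\cdot,y)$ has a minimum at $x$, so $Dv(x)=-D_x\phi(x,y)$.

If $d(x,y)\le0$, then $\eta=Dv(x)=0$ and there is nothing more to prove. Otherwise put $e=(y-x)/|y-x|$. Then
$$s=p\,d(x,y),\qquad \eta=se,\qquad Dv(x)=s(e+rx),$$
which gives the gradient bounds.

Let $X\in\mathbb R^N$ satisfy $X\cdot(e+rx)=1$, and let $X^\perp$ be its component orthogonal to $e$. For small $h\in\mathbb R^N$,
$$u(y+h)\le v\big(x+(h\cdot e)X\big)+\phi\big(x+(h\cdot e)X,\ y+h\big),$$
with equality at $h=0$. The right side has a second-order Taylor expansion with gradient $\eta$. Its Taylor polynomial plus $\epsilon|h|^2$ defines an element of $\mathcal T$ for every $\epsilon>0$. By hypothesis, its second derivative in the direction $e$ is therefore nonnegative.

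Along $t\mapsto(x+tX,y+te)$, the first two derivatives of $d$ at $t=0$ are
$$1-X\cdot(e+rx)=0\qquad\text{and}\qquad\frac{|X^\perp|^2}{|y-x|}-r|X|^2.$$
Since $|y-x|\ge2r$, we obtain
$$D^2v(x)X\cdot X\ge s\Big(r|X|^2-\frac{|X^\perp|^2}{2r}\Big).\tag{3.1}$$
By homogeneity and continuity, (3.1) holds for all $X\in\mathbb R^N$.

Let $n=Dv(x)/|Dv(x)|$. Then $|n^\perp|$ is the sine of the angle between $e$ and $e+rx$, so $|n^\perp|\le r$. Using (3.1) and $pr=N/r$, we get at $x$
$$\Delta v+(p-2)D^2v\,n\cdot n\ \ge\ s\Big(Nr-\frac{N-1}{2r}+\frac{(p-2)r}2\Big)\ \ge\ \frac s{2r}\ \ge\ |Dv|.$$
Multiply by $|Dv|^{p-2}$. ∎

Fix $p_0=p_0(N,\Lambda)$ such that, for $p\ge p_0$,
$$r\le\tfrac14,\qquad(1+r)^{p-1}\ge\Lambda,\qquad3p(N+p-2)(1-r)^{p-2}\le\Lambda^{-1}.$$

**Proposition 3.2.** *Let $p\ge p_0$ and $1\le K\le\sqrt p$, and let $u$ be a viscosity solution of (1.2). Suppose that both $w=u$ and $w=u_p$ satisfy*
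$$|w(x)-w(y)|\le K(|x-y|+r)\qquad\text{for }x,y\in\overline\Omega.\tag{3.2}$$
*Then $\|u_p-u\|_\infty\le CKr$.*

*Proof.* Call $x\in\overline\Omega$ *exceptional* if $x\in\partial\Omega$, or if the maximum defining $u^\sharp(x)$ is attained on $\partial\Omega$. In either case, since $u=u_p$ on $\partial\Omega$, some maximizer $y$ satisfies $u(y)-u_p(x)\le K(|x-y|+r)$. At exceptional points, therefore,
$$u^\sharp(x)-u_p(x)\le K(\varrho(x)+r)+\frac{K^2}{2p}\le4Kr.\tag{3.3}$$
Put $c=(8K+4G)r$.

*Lower bound for $u_p$.* Let $V=(1+4r)u^\sharp$. By (3.3), the open set $O=\{V-c>u_p\}\subset\Omega$ contains no exceptional point. Lemma 3.1 gives $\Delta_pV\ge|DV|^{p-1}$ a.e. in $O$.

If also $u_p(x)\ge0$, then $u(y)\ge u^\sharp(x)>0$, and the subsolution condition gives $s\ge1$. Thus $|DV(x)|\ge(1+4r)(1-r)\ge1+r$, and so $\Delta_pV(x)\ge\Lambda$.

By (1.1), $\Delta_pV\ge\Delta_pu_p$ a.e. in $O$. By semiconvexity this holds in distributions, and Lemma 2.2 yields
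$$(1+4r)u\le V\le u_p+c.$$

*Upper bound for $u_p$.* Let $V=-(1-2r)(-u)^\sharp$. By (3.3) for $-u$ and $-u_p$, the set $O=\{u_p>V+c\}$ contains no point that is exceptional for $(-u)^\sharp$. At a.e. $x\in O$, apply Lemma 3.1 to $-u$, with maximizer $y$ and slope $s$.

If $s>1$ or $u(y)<0$, the supersolution condition gives the last hypothesis of that lemma. Hence $\Delta_pV(x)\le0$.

Otherwise $V(x)\ge(1-2r)u(y)\ge0$, so $u_p(x)>0$. Moreover $|DV(x)|\le(1-2r)(1+r)\le1-r$ and $D^2V\le3pI$. Therefore
$$\Delta_pV(x)\le3p(N+p-2)(1-r)^{p-2}\le\Lambda^{-1}.$$

In both cases (1.1) gives $\Delta_pV\le\Delta_pu_p$. By semiconcavity this holds in distributions on $O$, and Lemma 2.2 yields
$$u_p\le V+c\le(1-2r)u+c.$$
The two bounds, together with $|u_p|\le G$, prove the proposition. ∎

*Proof of Theorem A.* By Lemma 2.1, a subsequence of $u_p$ converges uniformly to a $C(1+L)$-Lipschitz function $u_\infty$ with $|u_\infty|\le G$. We recall why it solves (1.2), as in [1].

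Suppose $\varphi$ touches $u_\infty$ strictly from above at $x$. Then $u_p-\varphi$ has local maxima at points $x_p\to x$. Comparison on small balls gives $\Delta_p\varphi(x_p)\ge0$, and $\Delta_p\varphi(x_p)\ge\Lambda^{-1}$ if $u_\infty(x)>0$. For touching from below, it gives $\Delta_p\varphi(x_p)\le\Lambda$, and $\Delta_p\varphi(x_p)\le0$ if $u_\infty(x)<0$. The viscosity conditions follow by letting $p\to\infty$ in
$$\Delta_p\varphi=(p-2)|D\varphi|^{p-4}\Big(\Delta_\infty\varphi+\frac{|D\varphi|^2\Delta\varphi}{p-2}\Big).$$

Since $r^{-r^2}\le2$, we have $t^{1-N/p}=t^{1-r^2}\le2(t+r)$ for $t\ge0$. So $u_p$ and $u_\infty$ satisfy (3.2) with $K=C(1+L)$. If $p\ge p_0$ and $K\le\sqrt p$, Proposition 3.2 gives the estimate. Otherwise it follows from $|u_p-u_\infty|\le2G$.

Finally, let $u$ be any viscosity solution and let $0<\epsilon<1$. By uniform continuity, (3.2) holds with $K=\epsilon\sqrt p$ for all large $p$. Proposition 3.2 then gives $\|u-u_\infty\|_\infty\le C\epsilon$. Hence $u=u_\infty$. ∎

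## 4. Differentiating in p in the plane

In this section $N=2$ and $g\ge0$. For $0<\gamma\le1$, let $u_p^\gamma$ be the minimizer with $\lambda$ replaced by $\gamma^p\lambda$. Constants do not depend on $\gamma$.

**Proposition 4.1.** *For $4\le p_1\le p_2<\infty$ and $1\le q<\infty$,*
$$\|u^\gamma_{p_1}-u^\gamma_{p_2}\|_{L^q(\Omega)}\le\frac{C\sqrt q}{p_1}\Big(\frac{1+L}\gamma\Big)^{2/q}.$$

The proof has four steps.

### Step 1. Regularization

Fix a smooth function $m_1:[0,\infty)\to(0,\infty)$ that is constant near $0$, has $0\le m_1'\le1$, and equals $t$ for $t\ge1$. For $0<\tau<\min\{\gamma,1/p_2\}$, put
$$m(t)=\tau m_1(t/\tau),\qquad\Phi(t)=\int_0^tm(s)^{p-2}s\,ds.$$
Then $t\le m(t)\le\max\{t,\tau\}$ and $0\le tm'/m\le1$.

Let $U=U_\tau\Subset\Omega$ be smooth open sets exhausting $\Omega$ as $\tau\to0$. Let $g_\tau$ and $\lambda_\tau$ be mollifications of $g$ and $\lambda$, where $\lambda$ is extended by $1$. For $p\in[p_1,p_2]$, let $u=u_{p,\tau}$ minimize the strictly convex functional
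$$\int_U\Phi(|Dv|)+\gamma^p\lambda_\tau\big(v+\tau e^{-v/\tau}\big)\qquad\text{over }g_\tau+W_0^{1,p}(U).$$
Truncation gives $0\le u\le G$, and
$$\operatorname{div}\big(m(|Du|)^{p-2}Du\big)=\gamma^p\lambda_\tau(1-e^{-u/\tau}).\tag{4.1}$$
Lemma 2.1 gives $\|Du\|_{L^p(U)}\le C(1+L)$.

For fixed $\tau$ and $p$, the ellipticity eigenvalues of (4.1) are comparable to $(1+|Du|)^{p-2}$, the right side is bounded, and the domain and data are smooth. Bounded solutions of such problems lie in $C^{1,\alpha}(\overline U)$ [10, Theorem 1]. Schauder theory then gives $u\in C^\infty(\overline U)$. The linearized Dirichlet problem is invertible, because the right side of (4.1) increases with $u$. By the implicit function theorem and uniqueness, $p\mapsto u_{p,\tau}$ is $C^1$ with values in $C^{2,\alpha}(\overline U)$.

For fixed $p$ we have
$$u_{p,\tau}\to u_p^\gamma\quad\text{uniformly as }\tau\to0.\tag{4.2}$$
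To see this, let $\mathcal E_\tau(v)=\int_\Omega(|Dv|^p/p+\gamma^p\lambda_\tau v_+)$ and fix $\varphi\in C_c^\infty(\Omega)$. We have $0\le\Phi(t)-t^p/p\le\tau^p$, and $0\le\tau e^{-v/\tau}\le\tau$ for $v\ge0$. For small $\tau$, comparing with the competitor $(g_\tau+\varphi)_+$ therefore gives
$$\mathcal E_\tau(u_{p,\tau})\le\mathcal E_\tau(g_\tau+\varphi)+C\tau.$$
The family $u_{p,\tau}$ is precompact both uniformly and weakly in $W^{1,p}(\Omega)$. By lower semicontinuity and the density of $C_c^\infty(\Omega)$, every limit is the minimizer $u_p^\gamma$.

### Step 2. The linearized equation

Write $t=|Du|$, $n=Du/t$, and
$$M=\Big(\frac{m(t)}\gamma\Big)^{p-2},\qquad J=M\,Du,\qquad\rho=\gamma^2\lambda_\tau(1-e^{-u/\tau}).$$
Equation (4.1) becomes $\operatorname{div}J=\rho$, with $0\le\rho\le\Lambda\gamma^2$. Define
$$A=\frac M{p-1}\Big(I+(p-2)\frac{tm'}m\,n\otimes n\Big),\qquad\theta=\frac{1+(p-2)tm'/m}{p-1}.$$
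These are smooth, since $m'=0$ near $0$. The matrix $A$ is positive definite and $A\,Du=\theta J$. Also $1/p\le\theta\le1$, with $\theta=1$ where $t\ge\tau$.

Put $w=(p-1)(p-2)\,\partial_pu$. Then $w=0$ on $\partial U$. Differentiating $\operatorname{div}J=\rho$ in $p$ gives
$$\operatorname{div}(A\,Dw)=cw-\operatorname{div}(J\log M),\qquad c=\frac{\gamma^2\lambda_\tau e^{-u/\tau}}{(p-1)\tau}.\tag{4.3}$$
Since $p\tau\le1$,
$$\rho+c\ge\gamma^2/\Lambda.\tag{4.4}$$

### Step 3. A weight

Fix a smooth function $\kappa$ with $\kappa=0$ on $(0,1]$, $\kappa=1$ on $[2,\infty)$, and $0\le\kappa'\le2$. Define
$$\psi(M)=\int_M^\infty\frac{\kappa(s)}{s^2}\,ds,\qquad j(M)=-\int_M^\infty\frac{\psi(s)}s\,ds.$$
These functions have the following properties:

- $\psi\le\min\{1,1/M\}$ everywhere, and $\psi\ge1/2$ for $M\le2$;
- $\psi=-j=1/M$ for $M\ge2$;
- $\psi$ and $\psi\log M-j$ are constant for $M\le1$.

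In particular $|\psi\log M-j|\le C$. We now regard $\kappa,\psi,j$ as functions on $U$, and put
$$\omega=\psi\,(\gamma^2+Mt^2).$$
Where $M\ge1$ we have $t=m\ge\gamma$. It follows that
$$\gamma^2/2\le\omega\le\gamma^2+t^2.\tag{4.5}$$
The product rule gives
$$\psi\operatorname{div}(J\log M)=\operatorname{div}(jJ)+\rho\,(\psi\log M-j).\tag{4.6}$$

The next lemma is where the dimension matters.

**Lemma 4.2.** *We have $A\,D\psi=-B-bJ$, where $B$ is a smooth vector field, $\operatorname{div}B\ge-C\gamma^2$, and $0\le b\le C\psi$.*

*Proof.* On $\{M<1\}$ we take $B=0$ and $b=0$. It remains to work in the open set $\{t>\tau\}$, which contains $\{M\ge1\}$.

Let $\nu$ be the rotation of $n$ by $\pi/2$, and let $u_{nn},u_{n\nu},u_{\nu\nu}$ be the entries of $D^2u$ in the basis $n,\nu$. Then
$$(p-1)u_{nn}+u_{\nu\nu}=\frac\rho M,\qquad DM=\frac{(p-2)M}t\,(u_{nn}n+u_{n\nu}\nu).\tag{4.7}$$
Consider the field
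$$Y=\frac{D^2u\,Du-\Delta u\,Du}{t^2}=\frac{u_{n\nu}\nu-u_{\nu\nu}n}t.$$
If $\beta$ is a local argument of $Du$, then $Y=(-\partial_2\beta,\partial_1\beta)$. Hence $\operatorname{div}Y=0$.

Since $D\psi=-\kappa M^{-2}DM$, (4.7) gives
$$A\,D\psi=-\frac{p-2}{p-1}\,\frac\kappa t\,\big((p-1)u_{nn}n+u_{n\nu}\nu\big)=-\frac{p-2}{p-1}\,\kappa\Big(Y+\frac\rho{M^2t^2}J\Big).$$
Accordingly, take
$$B=\frac{p-2}{p-1}\,\kappa Y,\qquad b=\frac{p-2}{p-1}\,\frac{\kappa\rho}{M^2t^2}.$$
Both vanish where $M\le1$, and $0\le b\le\Lambda\kappa/M^2\le2\Lambda\psi$.

The first identity in (4.7) implies $4(p-1)u_{nn}u_{\nu\nu}\le\rho^2/M^2$. Therefore
$$\operatorname{div}(\kappa Y)=\kappa'(M)\,\frac{(p-2)M}{t^2}\big(u_{n\nu}^2-u_{nn}u_{\nu\nu}\big)\ge-\frac{\kappa'(M)\rho^2}{4Mt^2}\ge-\Lambda^2\gamma^2.\qquad∎$$

### Step 4. An exponential estimate

**Lemma 4.3.** *Let $k\ge1$. If $\tau$ is small enough, then for all $p\in[p_1,p_2]$,*
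$$\int_Ue^{k|w|}\le Ce^{Ck^2}\Big(\frac{1+L}\gamma\Big)^2.$$

*Proof.* Let $\mu=C_1k$, where $C_1$ will be chosen below. Assume $(1+\mu^2)p_2\tau^2\le\gamma^2$. Until $C_1$ is chosen, constants do not depend on $\mu$.

Fix $\sigma\in\{1,-1\}$ and put
$$P=\tfrac12(u+1)^2-\tfrac12(G+1)^2-1,\qquad v=\sigma w+\mu P.$$
Since $-C\le P\le-1$, we have $v<0$ on $\partial U$, and $\sigma w\ge\mu$ on $\{v>0\}$. Moreover,
$$\operatorname{div}(A\,DP)=(u+1)\rho+Mt^2-\operatorname{div}\big((u+1)(1-\theta)J\big).$$
The last vector field is supported in $\{t\le\tau\}$, and $\psi$ is constant near that set. Combining this identity with (4.3), (4.4) and (4.6), we obtain on $\{v>0\}$
$$\psi\operatorname{div}(A\,Dv)\ge\frac\mu\Lambda\,\omega-C\gamma^2-\operatorname{div}(aJ),\qquad a:=\sigma j+\mu\psi(u+1)(1-\theta).\tag{4.8}$$

Let $f(s)=(e^{ks}-1)_+$ and $F(s)=\int_0^sf$. Below, $F,f,f'$ are evaluated at $v$, with $f'=0$ where $v\le0$. They are compactly supported in $U$ and satisfy
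$$0\le F\le f\le f'\le k(f+1).$$
Put $Q=\psi\,A\,Dv\cdot Dv$. Lemma 4.2 and integration by parts give
$$\int f\psi\operatorname{div}(A\,Dv)=-\int f'Q-\int F\operatorname{div}B+\int fb\,J\cdot Dv.$$
Multiply (4.8) by $f$ and integrate. Using $\operatorname{div}B\ge-C\gamma^2$ and $\gamma^2\le2\omega$, we find
$$\int f'Q+\Big(\frac\mu\Lambda-C\Big)\int f\omega\le\int f'\,(|a|+b)\,|J\cdot Dv|.\tag{4.9}$$

Since $J=\theta^{-1}A\,Du$, the Cauchy–Schwarz inequality for $A$ gives
$$|J\cdot Dv|^2\le\frac{Mt^2}{\theta\psi}\,Q.$$
We claim that
$$(|a|+b)^2\,\frac{Mt^2}{\theta\psi}\le C\omega.\tag{4.10}$$
Note that for $M\le2$ we have $t\le2\gamma$, $\psi\ge1/2$ and $M(|j|+b)^2\le C$. There are three cases.

- If $M\ge2$, then $\theta=1$, $\psi=1/M$ and $|a|+b\le C/M$. The left side of (4.10) is at most $Ct^2\le C\omega$.
- If $M\le2$ and $t\ge\tau$, then $\theta=1$ and $|a|=|j|$. The left side is at most $C\gamma^2$.
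- If $t<\tau$, then $M\le1$. The left side is at most $C(1+\mu^2)p\tau^2\le C\gamma^2$.

By (4.5), this proves (4.10).

The right side of (4.9) is thus at most $\int f'Q+C\int f'\omega$. So, for a constant $C_0$ independent of $\mu$ and $k$,
$$\Big(\frac\mu\Lambda-C_0\Big)\int f\omega\le C_0k\int(f+1)\omega.$$
Choose $C_1=3\Lambda C_0$. Then $\int f\omega\le\int\omega$. By (4.5) and Lemma 2.1,
$$\frac{\gamma^2}2\int_Ue^{kv}\le\int_U(f+1)\omega\le2\int_U(\gamma^2+t^2)\le C(1+L)^2.$$
Since $k\sigma w\le kv+Ck^2$, summing over $\sigma=\pm1$ proves the lemma. ∎

*Proof of Proposition 4.1.* Use $|w|^q\le(q/k)^qe^{k|w|}$ and Lemma 4.3 with $k=\sqrt q$. This gives
$$\|\partial_pu_{p,\tau}\|_{L^q(U)}\le\frac{C\sqrt q}{(p-1)(p-2)}\Big(\frac{1+L}\gamma\Big)^{2/q}.$$
Integrate over $[p_1,p_2]$, and let $\tau\to0$ using (4.2). ∎

Taking $\gamma=1$ and $p_2\to\infty$ proves (1.4).

## 5. Completion of the proofs of Theorems B and C

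Apply Theorem A to the negative datum $g-G-1$. The corresponding solutions are $h_p-G-1$. Their limit is negative, and hence $\infty$-harmonic. This proves that the bound of Theorem A holds for $h_p-h_\infty$.

From now on $N=2$, and $\ell=\log(p+L)>1$. Suppose $\zeta$ vanishes outside $\Omega$ and satisfies $|\zeta(x)-\zeta(y)|\le C(1+L)|x-y|^{1/2}$ for $|x-y|\le1$. Averaging over discs of radius $(p+L)^{-4}$ gives
$$\|\zeta\|_\infty\le C\|\zeta\|_{L^\ell}+C/p.\tag{5.1}$$

### 5.1. p-harmonic functions

Following Jensen [6], we use an auxiliary equation. For $0<\gamma\le1$, let $z_p^\gamma$ solve $\Delta_pz_p^\gamma=\gamma^p\lambda$ with data $g$, which may now change sign.

**Lemma 5.1.** *The function $\zeta=h_p-z_p^\gamma$ satisfies $0\le\zeta\le C\gamma$ and*
$$\int_\Omega\zeta^2\big(|Dh_p|^p+|Dz_p^\gamma|^p\big)\le C\gamma^p.$$

*Proof.* Comparison gives $\zeta\ge0$. Test both equations with $\zeta$, and use
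$$(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)\ge\tfrac12(|\xi|^{p-2}+|\eta|^{p-2})|\xi-\eta|^2.$$
With Morrey's inequality, this gives
$$I:=\int\big(|Dh_p|^{p-2}+|Dz_p^\gamma|^{p-2}\big)|D\zeta|^2\le2\gamma^p\int\lambda\zeta\le C\gamma^p\|D\zeta\|_p.$$
Since $I\ge2^{2-p}\|D\zeta\|_p^p$, we get $\|D\zeta\|_p\le C\gamma$. Hence $\zeta\le C\gamma$, $|z_p^\gamma|\le C$ and $I\le C\gamma^p$.

For $y=h_p$ or $y=z_p^\gamma$, test the equation for $y$ with $\zeta^2y$:
$$\int\zeta^2|Dy|^p\le C\int\zeta|Dy|^{p-1}|D\zeta|+C\gamma^p\le\frac12\int\zeta^2|Dy|^p+CI+C\gamma^p.\qquad∎$$

For a sufficiently large constant $C$, the function $z_p^\gamma+C$ is positive. It is therefore the solution $u_p^\gamma$ for the nonnegative datum $g+C$. By Proposition 4.1 and Lemma 2.1, for each fixed $\gamma$ the functions $z_p^\gamma$ converge uniformly to a $C(1+L)$-Lipschitz function $z^\gamma$, and
$$\|z_p^\gamma-z^\gamma\|_{L^q}\le\frac{C\sqrt q}p\Big(\frac{1+L}\gamma\Big)^{2/q}.\tag{5.2}$$
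If $\gamma\ge1/p$, then $((1+L)/\gamma)^{2/\ell}\le e^4$. Taking $q=\ell$ and using (5.1), we obtain
$$\|z_p^\gamma-z^\gamma\|_\infty\le C\sqrt\ell/p\qquad\text{for }1/p\le\gamma\le1.\tag{5.3}$$
By Lemma 5.1, both $h_p-z_p^\gamma$ and $h_\infty-z^\gamma$ lie in $[0,C\gamma]$. Choosing $\gamma=1/p$ in (5.3) proves
$$\|h_p-h_\infty\|_\infty\le C\sqrt\ell/p.\tag{5.4}$$

Next, fix $\gamma$ and a ball compactly contained in $\{z^\gamma<h_\infty\}$. On this ball, $h_p-z_p^\gamma\ge\epsilon>0$ for all large $p$. By Lemma 5.1, the $L^p$ norms of both gradients there are at most $(C/\epsilon^2)^{1/p}\gamma$. Hölder's inequality and weak lower semicontinuity give
$$|Dh_\infty|\le\gamma\quad\text{and}\quad|Dz^\gamma|\le\gamma\qquad\text{a.e. in }\{z^\gamma<h_\infty\}.\tag{5.5}$$
This property of Jensen's solutions is known; compare [8].

Suppose $\operatorname{ess\,inf}|Dh_\infty|>\gamma$ for some $\gamma\in(0,1]$. By (5.5), the open set $\{z^\gamma<h_\infty\}$ is empty. Hence
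$$(h_\infty-h_p)_+\le|z^\gamma-z_p^\gamma|,$$
and the right side is $O(1/p)$ in $L^q$ by (5.2). Applying the same argument to $-g$ completes the proof of Theorem C. ∎

### 5.2. Proof of (1.3)

We make quantitative the description of $u_\infty$ used in [1, Section 5]. Let $z=z^1$. Comparison gives $z_p^1\le u_p\le h_p$. By (5.3) and (5.4),
$$z-\delta\le u_p\le h_\infty+\delta,\qquad\delta=C\sqrt\ell/p.\tag{5.6}$$

Put $\vartheta=\ell^{-1/p}$, so that $0\le1-\vartheta\le(\log\ell)/p\le\sqrt\ell/p$. Define
$$\zeta=\big(u_p-\vartheta z_+-(1-\vartheta)G-\delta\big)_+.$$
Since $z_+\le G$, we have $u_p>z_++\delta$ on $\{\zeta>0\}$. So $\zeta$ has compact support in $\Omega$. On $\{\zeta>0\}$ we also have $u_p>0$ and, by (5.6), $z<h_\infty$. By (5.5), $|Dz_+|\le1$ a.e. on that set.

Test (1.1) with $\zeta^\ell$. Using $t^{p-1}(\vartheta-t)\le\vartheta^p/p$ and $\ell\vartheta^p=1$, we get
$$\frac1\Lambda\int\zeta^\ell\le\ell\int\zeta^{\ell-1}|Du_p|^{p-1}\big(\vartheta-|Du_p|\big)\le\frac1p\int\zeta^{\ell-1}.$$
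Hölder's inequality gives $\|\zeta\|_{L^\ell}\le C/p$, and then (5.1) gives $\|\zeta\|_\infty\le C/p$. After enlarging the constant in $\delta$,
$$z-\delta\le u_p\le z_++\delta.$$

Let $\Omega_-=\{x\in\Omega:z(x)<0\}$. Since $u_p=z$ on $\partial\Omega$, we have shown that $|u_p-z|\le\delta$ on $\overline\Omega\setminus\Omega_-$. In particular this holds on $\partial\Omega_-$.

If $\Omega_-\ne\emptyset$, let $y_p$ and $y_\infty$ be the $p$-harmonic and $\infty$-harmonic functions in $\Omega_-$ with data $z$. Then $y_p\le0$. Since $\Delta_pu_p\ge0$, comparison gives $u_p\le y_p+\delta$. On $\{y_p-\delta>u_p\}$ we have $u_p<0$, so $\Delta_pu_p=0$ there. Lemma 2.2 therefore also gives $u_p\ge y_p-\delta$.

The datum $z$ is bounded by $C$ and is $C(1+L)$-Lipschitz. Estimate (5.4) requires no boundary regularity, so it applies in $\Omega_-$ and gives $\|y_p-y_\infty\|_\infty\le C\sqrt\ell/p$.

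Let $u^*=y_\infty$ in $\Omega_-$ and $u^*=z$ elsewhere. We have proved
$$\|u_p-u^*\|_\infty\le C\sqrt\ell/p.$$
Since $u^*$ does not depend on $p$, Theorem A shows that $u^*=u_\infty$. This completes the proof of Theorem B. ∎

## 6. Two consequences

By (1.1) and Lemma 2.2, the map $g\mapsto u_p$ is nonexpansive in the supremum norm. Hence so is $g\mapsto u_\infty$. Both maps extend uniquely by continuity to $C(\partial\Omega)$. By the same comparison, any solution of (1.1) that takes the values $g$ continuously agrees with this extension.

**Corollary 6.1 (Hölder data).** *If $g\in C^{0,\alpha}(\partial\Omega)$ with $0<\alpha\le1$, then $\|u_p-u_\infty\|_\infty=O(p^{-\alpha/2})$. If $N=2$, the error is $O(p^{-1}\sqrt{\log p})$ for every such $\alpha$. The same bounds hold for $h_p-h_\infty$.*

*Proof.* Approximate $g$ within $O(\epsilon^\alpha)$ by a function with Lipschitz constant $O(\epsilon^{\alpha-1})$. Take $\epsilon=p^{-1/2}$ in Theorem A, and $\epsilon=p^{-1/\alpha}$ in (1.3). For $h_p$, use Theorem C. ∎

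**Corollary 6.2 (positivity sets).** *Let $p$ be large in terms of $N$ and $\Lambda$, and put $R=3\max\{\|u_p-u_\infty\|_\infty,1/p\}$. Suppose $\overline{B_R(x)}\subset\Omega$. If one of $u_p,u_\infty$ is positive at $x$, then the other is positive somewhere in $\overline{B_R(x)}$.*

*Proof.* We use the barrier of [1, Theorem 1.1],
$$\Psi(y)=\tfrac{p-1}p(N\Lambda)^{-1/(p-1)}|y-x|^{p/(p-1)},\qquad\Delta_p\Psi=\Lambda^{-1}.$$
If $u_p(x)>0$, Lemma 2.2 forces $u_p>\Psi$ at some point of $\partial B_R(x)$. Since $R\ge1/p$, we have $\Psi\ge R/2$ there for large $p$. So $u_\infty>0$ at that point.

If $u_\infty(x)>0$, apply the same comparison with $R$ fixed and the exponent tending to infinity. This gives $\max_{\partial B_R(x)}u_\infty\ge R$, so $u_p>0$ at a maximum point. ∎

For Lipschitz data, the positivity sets therefore converge locally at the rates of Theorem A and (1.3). The corresponding statement for free boundaries needs a further hypothesis. In example (1.5), no $u_p$ has a free boundary, while that of $u_\infty$ is $\{0\}$.
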